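\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\tp}{\mathsf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sD}{\mathsf D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Sharp relaxation rates for the generalized Langevin equation\\ with general memory kernels and unbounded Hessians}
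\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which the generalized Langevin equation relaxes in $L^2$, as a function of the friction $\gamma$ and the correlation time $\nu^2$ of the noise. The memory kernel is any smooth, exponentially decaying kernel whose spectral density is positive and of order $|\omega|^{-2r}$ at infinity. It need not be quasi-Markovian. The potential, in any dimension, satisfies a Poincar\'e inequality and $|\nabla^2V|\leq c(1+|\nabla V|)^{2/(r+1)}$. We prove exponential decay at the rate $\min(\gamma,\gamma^{-1},\gamma\nu^{-4r},\gamma^{1-r}\nu^{-2r})$, up to a constant, with a prefactor independent of $\gamma$ and $\nu$. The rate is optimal, the spectral density cannot be allowed to vanish, and for $r\geq2$ the exponent $2/(r+1)$ cannot be increased.
\end{abstract}

\section{Introduction}

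The \emph{generalized Langevin equation} (GLE) describes a particle in contact with a heat bath that has a memory~\cite{Mori,Zwanzig}. With unit mass and temperature, it reads
\begin{equation}\label{eq:gle}
\ddot q_t=-\nabla V(q_t)-\int_0^tK_{\gamma,\nu}(t-s)\,\dot q_s\,\dd s+F_t,\qquad K_{\gamma,\nu}(t)=\frac{\gamma}{\nu^2}K\Big(\frac t{\nu^2}\Big).
\end{equation}
Here $F$ is a centered stationary Gaussian process with $\E[F_tF_s^\tp]=K_{\gamma,\nu}(|t-s|)I_d$, independent of the initial condition. The function $K$ fixes the shape of the memory, $\gamma>0$ its strength and $\nu^2>0$ its duration. The equation is \emph{quasi-Markovian} if finitely many auxiliary variables turn it into a diffusion.

\paragraph{Longtime behavior.}
Exponential ergodicity of quasi-Markovian models has been proved by Lyapunov functions~\cite{RT,LS,DN}, by hypocoercivity~\cite{OP} and by coupling~\cite{Mon}. The results of~\cite{DN} allow singular interactions, but in the absence of instantaneous friction they require a confinement of quadratic growth. Beyond the quasi-Markovian class, stationary states for power-law kernels are studied in~\cite{GHMN,HMN}. Contraction estimates for general kernels, with white noise and a strongly convex potential, are given in~\cite{LL}.

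Our starting point is the work of Pavliotis, Stoltz and Vaes~\cite{PSV}. They take $K(t)=\e^{-t}$ and a one-dimensional potential with a Poincar\'e inequality and a bounded second derivative. Their Theorems~2.1 and~2.2 give decay in $H^1$ and then in $L^2$ at the rate
\begin{equation}\label{eq:psv}
\min\big(\gamma,\ \gamma^{-1},\ \gamma\nu^{-4}\big),
\end{equation}
which is sharp for quadratic potentials. They leave three questions open. Can the bound on the Hessian be relaxed to Villani's condition $|\nabla^2V|\leq c(1+|\nabla V|)$ \cite[Remark~3.2]{PSV}? What is the sharp rate for harmonic noise \cite[Appendix~B]{PSV}? What happens when the noise is not quasi-Markovian \cite[Section~5]{PSV}?

For the exponential kernel, Brigati, L\"orler and Wang~\cite{BLW} later showed that, at fixed prefactor, the rate cannot exceed the order of the square root of the overdamped spectral gap. They analyzed the Gaussian case and left a sharp general bound for future work. The same dynamics is studied in the sampling literature as third-order Langevin dynamics; see~\cite{Third} for recent quantitative results.

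\paragraph{Our contributions.}
\begin{itemize}
\item We extend the $L^2$ estimate~\eqref{eq:psv} to every smooth, exponentially decaying kernel with a positive spectral density of finite order, in every dimension (Theorem~\ref{thm:main}). The kernel enters the scaling only through one integer $r$.
\item The Hessian may be unbounded. For the exponential kernel, \eqref{eq:psv} holds under Villani's condition (Theorem~\ref{thm:markov}).
\item The rate is optimal, and so is the growth condition when $r\geq2$ (Theorem~\ref{thm:sharp}). For example, with harmonic noise the quartic well relaxes exponentially fast, and no well $|q|^k$ with $k>4$ does.
\item For bounded Hessians, we obtain the sharp dependence on all parameters of harmonic noise, and a dimension-free bound for the exponential kernel that is sharp on convex potentials (Proposition~\ref{prop:models}).
\end{itemize}

Section~\ref{sec:model} states the results. Section~\ref{sec:long} proves the decay estimates, Section~\ref{sec:steep} shows that they fail in steeper potentials, and Section~\ref{sec:concl} lists what remains open. Quadratic potentials are treated in Appendix~\ref{app:quad}, and Proposition~\ref{prop:models} is proved in Appendix~\ref{app:models}.

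\section{Model and main results}\label{sec:model}

Positions belong to $\mathcal X$, which is $\R^d$ or a flat torus, and $p=\dot q$. Other temperatures reduce to ours by rescaling $q$ and $p$. We write
\[
a=\nu^{-2},\qquad b=\sqrt\gamma/\nu,\qquad\text{so that}\quad\gamma=b^2/a.
\]

\subsection{Model}

\paragraph{The memory kernel.}
The \emph{spectral density} of $K$ is $S(\omega)=\int_0^\infty K(t)\cos(\omega t)\,\dd t$.

\begin{assumption}\label{ass:K}
The kernel $K$ belongs to $C^\infty([0,\infty))$, and for some $\eps_K>0$ it is $O(\e^{-\eps_Kt})$ together with each of its derivatives. Moreover $S>0$ on $\R$, and some odd derivative of $K$ is nonzero at $0$. The \emph{order} of $K$ is the least integer $r\geq1$ with $K^{(2r-1)}(0)\neq0$.
\end{assumption}

Integration by parts gives the asymptotic expansion
\begin{equation}\label{eq:expansion}
S(\omega)\sim\sum_{j\geq r}(-1)^jK^{(2j-1)}(0)\,\omega^{-2j}\qquad(|\omega|\to\infty),
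\end{equation}
so $S$ is comparable to $(1+\omega^2)^{-r}$. Let $\mu_0\propto\e^{-H}$, where $H=V(q)+|p|^2/2$, and set
\[
\cP_t\phi(q,p)=\E\big[\phi(q_t,p_t)\,\big|\,q_0=q,\ p_0=p\big].
\]
These operators do not form a semigroup, but they encode all two-time equilibrium correlations of the particle. We denote by $\|\cP_t\|$ the operator norm on $L^2_0(\mu_0)$, the space of mean-zero functions.

\paragraph{Markovian embeddings.}
An \emph{embedding} of $K$ is a triple $(\lambda,A,\Sigma)$, with $\lambda\in\R^n$, such that $K(t)=\lambda^\tp\e^{-tA}\lambda$, $A+A^\tp=\Sigma\Sigma^\tp$, and the eigenvalues of $A$ have positive real parts. Then~\eqref{eq:gle} is equivalent~\cite[Section~2.1]{PSV} to
\begin{equation}\label{eq:sde}
\dd q=p\,\dd t,\qquad \dd p=(-\nabla V+b\lambda^\tp z)\,\dd t,\qquad \dd z=(-b\lambda p-aAz)\,\dd t+\sqrt a\,\Sigma\,\dd W,
\end{equation}
with $z_0$ standard Gaussian in $\R^n\otimes\R^d$. The matrices act on the factor $\R^n$. The measure $\mu\propto\e^{-H-|z|^2/2}$ is invariant, and the generator is
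\[
\cL=p\cdot\nabla_q-\nabla V\cdot\nabla_p+b\,(\lambda^\tp z\cdot\nabla_p-p\cdot\lambda^\tp\nabla_z)-a\,Az\cdot\nabla_z+\tfrac a2\,\Sigma\Sigma^\tp:\nabla_z^2 .
\]
Its adjoint $\cL^*$ in $L^2(\mu)$ is obtained by changing the signs of the first three terms and transposing $A$. We have
\[
2S(\omega)=|\Sigma^\tp(\ri\omega+A)^{-1}\lambda|^2=|\Sigma^\tp(\ri\omega+A^\tp)^{-1}\lambda|^2 .
\]
Hence $\Sigma^\tp A^j\lambda$ and $\Sigma^\tp(A^\tp)^j\lambda$ vanish for $j\leq r-2$, and do not vanish for $j=r-1$.

We call the embedding \emph{nondegenerate} if, for all $s,v\in\mathbf C$ and $x\in\mathbf C^n$,
\begin{equation}\label{eq:nondeg}
(s+A^\tp)x=v\lambda\quad\text{and}\quad\Sigma^\tp x=0\qquad\Longrightarrow\qquad x=0,\ v=0 .
\end{equation}
This implies Assumption~\ref{ass:K}. It holds whenever $A+A^\tp$ is positive definite and $\lambda\ne0$, in particular for positive sums of exponentials.

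\paragraph{Specific models.}
The two models of~\cite{PSV} are nondegenerate.
\begin{description}
\item[GL1] Ornstein--Uhlenbeck noise: $\lambda=A=1$. Its order is $r=1$.
\item[GL2] Harmonic noise: $\lambda=\binom10$ and $A=\big(\begin{smallmatrix}0&-\alpha\\ \alpha&\alpha^2\end{smallmatrix}\big)$, with $\alpha>0$. Its order is $r=2$.
\end{description}

\subsection{Main results}

\begin{assumption}\label{ass:V}
The potential $V$ is smooth, and $\e^{-V}$ is integrable. The probability measure $\mu_q\propto\e^{-V}$ satisfies the Poincar\'e inequality $m\operatorname{Var}_{\mu_q}(g)\leq\int|\nabla g|^2\,\dd\mu_q$ for some $m>0$. Finally,
\begin{equation}\label{eq:growth}
|\nabla^2V|\leq c_V\,(1+|\nabla V|)^{2/(r+1)} .
\end{equation}
\end{assumption}

This holds for every smooth potential on the torus, and for the potentials of~\cite{PSV}. For $r=1$, \eqref{eq:growth} is Villani's condition. A potential equal to $|q|^k/k$ at infinity is covered when $1\leq k\leq2r/(r-1)$, and for every $k\geq1$ when $r=1$.

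\paragraph{Exponential decay and resolvent estimates.}
Define
\[
T=T_r(\gamma,\nu)=\gamma+\frac1\gamma+\frac{\nu^{4r}}{\gamma}+\gamma^{r-1}\nu^{2r}.
\]

\begin{theorem}[General kernels]\label{thm:main}
Under Assumptions~\ref{ass:K} and~\ref{ass:V}, there is a constant $C$, depending only on $K$, $V$ and $d$, such that
\[
\forall\gamma,\nu>0,\quad\forall t\geq0,\qquad\|\cP_t\|\leq\exp\Big(1-\frac{t}{C\,T_r(\gamma,\nu)}\Big).
\]
\end{theorem}

For nondegenerate embeddings, the estimate also covers functions of the auxiliary variables.

\begin{theorem}[Markovian embeddings]\label{thm:markov}
Consider a nondegenerate embedding of a kernel of order $r$, and let Assumption~\ref{ass:V} hold. There is a constant $C$ such that, for all $\gamma,\nu>0$ and $t\geq0$,
\[
\|\e^{t\cL}\|_{\mathcal B(L^2_0(\mu))}\leq\exp\Big(1-\frac{t}{C\,T_r(\gamma,\nu)}\Big),\qquad\|\cL^{-1}\|_{\mathcal B(L^2_0(\mu))}\leq\e\,C\,T_r(\gamma,\nu).
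\]
\end{theorem}

Since $2\nu^2\leq\gamma+\nu^4/\gamma$, the rate $1/T_1$ is equivalent to~\eqref{eq:psv}. The resolvent bound also verifies, for every nondegenerate embedding, the hypothesis under which the short memory limit of the diffusion coefficient is proved in~\cite[Proposition~4.1]{PSV}.

\paragraph{Sharpness of the rate and of the assumptions.}

\begin{theorem}\label{thm:sharp}
Let $K$ satisfy Assumption~\ref{ass:K} in (i) and (ii).
\begin{enumerate}[(i)]
\item Let $V=|q|^2/2$. If $\|\cP_t\|\leq M\e^{-t/T'}$ for all $t\geq0$, then $MT'\geq c\,T_r(\gamma,\nu)$, where $c>0$ depends only on $K$. For each embedding of $K$, the operator $\cL$ has an eigenvalue on $L^2_0(\mu)$ with real part at least $-C/T_r(\gamma,\nu)$, where $C$ is independent of $\gamma$ and $\nu$.
\item Let $K$ be quasi-Markovian, $r\geq2$ and $d=1$. Let $V$ be smooth and equal to $|q|^k/k$ for $|q|\geq1$, with $k>2r/(r-1)$. Then $\|\cP_t\|$ does not decay exponentially, for any $\gamma$ and $\nu$.
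\item Suppose instead that $S\geq0$ vanishes at some $\omega_0>0$, and let $V=|q|^2/2$. For every $\gamma$ there is a $\nu$ for which $\|\cP_t\|$ does not decay exponentially.
\end{enumerate}
\end{theorem}

The potentials in (ii) satisfy Assumption~\ref{ass:V} with the exponent $(k-2)/(k-1)$ in~\eqref{eq:growth}. This exponent decreases to $2/(r+1)$ as $k$ decreases to $2r/(r-1)$, so the exponent in~\eqref{eq:growth} is optimal for $r\geq2$.

\begin{proposition}\label{prop:models}
Suppose that $\mu_q$ has Poincar\'e constant $m$ and that $-\kappa I\leq\nabla^2V\leq LI$, where $0\leq\kappa\leq L$ and $m\leq L$. The estimates of Theorem~\ref{thm:markov} hold with $T_r$ replaced by
\begin{align*}
T_{\rm GL1}&=\frac\gamma m+\Big(1+\frac\kappa m\Big)\frac{1+L\nu^4}{\gamma}&&\text{for GL1, with $C$ universal},\\
T_{\rm GL2}&=\gamma+\frac1\gamma+\frac{\nu^4}\gamma+\frac{\nu^8}{\alpha^4\gamma}+\frac{\gamma\nu^4}{\alpha^4}&&\text{for GL2, with $C=C(m,L)$}.
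\end{align*}
The first bound with $\kappa=0$, and the second bound, are sharp: for suitable quadratic potentials on $\R^2$, the estimate $\|\cP_t\|\leq M\e^{-t/T'}$ forces $MT'\geq c\,T_{\rm GL1}$, respectively $MT'\geq c\,T_{\rm GL2}$, with $c>0$ universal.
\end{proposition}

For convex $V$, the model GL1 therefore reaches the rate $\sqrt m$ allowed by~\cite{BLW} when $\gamma=\sqrt m$ and $\nu^4\leq1/L$. For GL2, the last term of $T_{\rm GL2}$ replaces the terms $\gamma/\alpha^2$ and $\gamma^2\nu^2/\alpha^4$ of~\cite[Appendix~B]{PSV}.

\section{Longtime behavior}\label{sec:long}

We bound $\int_t^\infty\|f_s\|^2\,\dd s$ by the energy dissipated after time $t$, in the spirit of~\cite{CLW}. The argument builds on the following earlier ideas.
\begin{itemize}
\item Lemma~\ref{lem:chain} uses a twisted gradient norm as in Villani~\cite{Villani}, with time-dependent coefficients as in H\'erau~\cite{Herau}. Its algebra is that of high-gain observers~\cite{GHO}; see~\cite{PR} for another recent treatment of such chains. Coefficients depending on the state were used for Langevin dynamics with unbounded Hessians in~\cite{CGMZ,BGH}.
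\item Step~2 of Proposition~\ref{prop:key} is the method of Dolbeault, Mouhot and Schmeiser~\cite{DMS}; see~\cite{FLL} for a sharp version for Langevin dynamics.
\end{itemize}
The additional ingredients are a weight that measures the local frequency of the motion, a matching weighted Poincar\'e inequality, and a family of embeddings along which all constants stay bounded.

\subsection{The equations for the gradient}

Assumption~\ref{ass:V} implies that $V\to\infty$ at infinity. Indeed, by~\eqref{eq:growth} and Gronwall's lemma, $|\nabla V-\nabla V(q_0)|\leq(1+|\nabla V(q_0)|)/4$ on a ball $B(q_0,\rho_0)$ of fixed radius. So $V\leq V(q_0)+\rho_0$ on a fixed fraction of this ball, and $\e^{-V(q_0)}\leq C\int_{B(q_0,\rho_0)}\e^{-V}\to0$. The energy
\[
\mathcal E=1+H-\min V+|z|^2/2
\]
thus has compact sublevel sets. It satisfies $|\cL\mathcal E|+|\cL^*\mathcal E|+\Gamma(\mathcal E)\leq C'\mathcal E$, where $\Gamma(\phi)=\frac a2|\Sigma^\tp\nabla_z\phi|^2$ and $C'$ may depend on all the parameters. In particular, \eqref{eq:sde} does not explode.

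Fix a nondegenerate embedding. Let $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\mu)$, and write $\iint_tg=\int_t^\infty\!\int g\,\dd\mu\,\dd s$. By density, it suffices to study $f_t=\e^{t\cL}f_0$ for a bounded $f_0$ of mean zero in the domain of $\cL$. Set
\[
u=\nabla_qf,\qquad v=\nabla_pf,\qquad w=\nabla_zf,\qquad\cD=\partial_t-\cL,\qquad\sD=\cD/a .
\]
Differentiating $\cD f=0$ gives
\begin{equation}\label{eq:grad}
\cD u=-\nabla^2V\,v,\qquad\cD v=u-b\lambda^\tp w,\qquad\cD w=b\lambda v-aA^\tp w .
\end{equation}
By~\eqref{eq:nondeg}, the maximal minors of $\big(\begin{smallmatrix}s+A^\tp&-\lambda\\ \Sigma^\tp&0\end{smallmatrix}\big)$ have no common zero. This matrix therefore has a left inverse that is polynomial in $s$, and so
\begin{equation}\label{eq:poly}
\big(w,\ (b/a)\,v\big)=Y(\sD)\,\Sigma^\tp w\qquad\text{for some matrix polynomial }Y .
\end{equation}
The same algebra, with $\cD$ replaced by the Lie bracket with the drift, verifies H\"ormander's condition. Hence $f$ is smooth for $t>0$, which justifies~\eqref{eq:grad}. It\^o's formula gives
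\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\|f_t\|^2=-a\|\Sigma^\tp w_t\|^2 .
\end{equation}

We shall conclude with the following classical fact. If $E\geq0$ is nonincreasing, then
\begin{equation}\label{eq:haraux}
\int_t^\infty E\leq T'E(t)\ \text{ for all }t>0\qquad\Longrightarrow\qquad E(t)\leq\e^{1-t/T'}E(0).
\end{equation}
To see it, note that $\e^{t/T'}\int_t^\infty E$ is nonincreasing and that $T'E(t)\leq\int_{t-T'}^\infty E$ for $t\geq T'$.

\subsection{A weighted interpolation inequality}

Let $\Omega>0$ be a function of $(q,p,z)$. We call a smooth function $\phi>0$ \emph{$\Omega$-slow}, with constant $B$, if
\[
|\cL^*\phi|\leq B\,\Omega\,\phi,\qquad\Gamma(\phi)\leq B\,\Omega\,\phi^2 .
\]
Sums, products and real powers of $\Omega$-slow functions are $\Omega$-slow, with constants depending only on $B$ and on the powers.

\begin{lemma}\label{lem:chain}
Let $\Omega\geq1/\tau$ and $\rho$ be $\Omega$-slow with constant $B$. Let $g_0,\dots,g_N$ be smooth for $t>t_0$, with values in a Euclidean space, and put $g_{N+1}=0$. Suppose that, for some function $\ell\geq0$,
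\begin{equation}\label{eq:chainhyp}
\Omega^{-j-1}|\cD g_j-g_{j+1}|\leq B\sum_{i\leq j}\Omega^{-i}|g_i|+\ell,\qquad0\leq j\leq N .
\end{equation}
Then, with $C$ depending only on $N$ and $B$,
\[
\sum_{j=0}^N\iint_{t_0+\tau}\rho\,\Omega^{-2j}|g_j|^2\leq C\iint_{t_0}\rho\,(|g_0|^2+\ell^2).
\]
\end{lemma}

\begin{proof}
By increasing $t_0$ slightly, we may assume that the $g_j$ are smooth up to $t_0$. Consider the shift $(Jh)_j=h_{j+1}$ on $\R^{N+1}$, with $h_{N+1}=0$. Choose a vector $\sigma$ such that $\widetilde J:h\mapsto Jh-\sigma h_0$ has characteristic polynomial $(s+1)^{N+1}$, and let $P>0$ solve $P\widetilde J+\widetilde J^\tp P=-3I$. Then
\begin{equation}\label{eq:lyap}
2\,Ph\cdot Jh\leq-2|h|^2+C|h_0|^2 .
\end{equation}

On the bounded set $\mathcal O=\{\eps^2\log\mathcal E<1\}$, define $\vartheta=\eps(1-\eps^2\log\mathcal E)^{-3}$. For small $\eps$, the bounds on $\mathcal E$ give $|\cL^*\vartheta|\leq\vartheta^2$ and $\Gamma(\vartheta)\leq\vartheta^3$. For $R\geq1$, set
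\[
\Theta=R\Big(\Omega+\frac1{t-t_0}+\vartheta\Big),\qquad h_j=\Theta^{-j}g_j,\qquad M_{ij}=\rho\,P_{ij}\,\Theta^{-i-j-1}.
\]
Extended by zero outside $\mathcal O$, the matrix $M$ is nonnegative, is $C^2$ in $(q,p,z)$, and vanishes at $t=t_0$. Slowness gives
\[
|(\partial_t+\cL^*)M_{ij}|\leq CR^{-1}\rho\,\Theta^{-i-j}.
\]
Since $\Theta\geq R\Omega$, hypothesis~\eqref{eq:chainhyp} gives
\[
|\Theta^{-j-1}\cD g_j-h_{j+1}|\leq CR^{-1}|h|+\ell .
\]

Next, $\cD(g_i\cdot g_j)=\cD g_i\cdot g_j+g_i\cdot\cD g_j-a\,\Sigma^\tp\nabla_zg_i\cdot\Sigma^\tp\nabla_zg_j$. Multiply by $M_{ij}$, sum, and integrate over $(t_0,t_1)\times\mathcal O$. The last term and the boundary term at $t_1$ have favorable signs, so
\[
-\int_{t_0}^{t_1}\!\!\int_{\mathcal O}\sum_{i,j}\big[(\partial_t+\cL^*)M_{ij}\big]\,g_i\cdot g_j\leq2\int_{t_0}^{t_1}\!\!\int_{\mathcal O}\sum_{i,j}M_{ij}\,g_i\cdot\cD g_j .
\]
Together with~\eqref{eq:lyap} and the two preceding bounds, this gives
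\[
0\leq\int_{t_0}^{t_1}\!\!\int_{\mathcal O}\rho\,\Big(-2|h|^2+CR^{-1}|h|^2+C|g_0|^2+C\ell|h|\Big).
\]
All terms in $h$ are finite. For $R=R(N,B)$ large, the integral of $\rho|h|^2$ is thus at most $C\iint_{t_0}\rho(|g_0|^2+\ell^2)$. Let $\eps\to0$ and $t_1\to\infty$. Fatou's lemma concludes the proof, because $1/(t-t_0)\leq\Omega$ for $t\geq t_0+\tau$.
\end{proof}

\begin{corollary}\label{cor:neg}
Let $\Omega$ and $\rho$ be as in Lemma~\ref{lem:chain}. If $g=\sum_{j=0}^N\cD^j\ell_j$ with smooth $\ell_j$, and $|\cD g|\leq\Omega(B|g|+\ell)$, then
\[
\iint_{t_0+\tau}\rho\,|g|^2\leq C\iint_{t_0}\rho\,\Big(\ell^2+\sum_{j=0}^N\Omega^{2j}|\ell_j|^2\Big).
\]
\end{corollary}

\begin{proof}
Set $g_0=\ell_N$ and $g_{j+1}=\cD g_j+\ell_{N-j-1}$ for $j<N$, so that $g_N=g$. Apply Lemma~\ref{lem:chain} with the weight $\rho\,\Omega^{2N}$ and the source $\Omega^{-N}(\ell+\sum_j\Omega^j|\ell_j|)$.
\end{proof}

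\subsection{Choice of the weight}

To treat general kernels, we need constants that do not depend on $n$. We therefore isolate the two properties of the embedding that are used.
\begin{description}
\item[(H1)] We have $B^{-1}\leq|\lambda|\leq B$ and $|A^\tp\lambda|\leq B$, and $\Sigma$ has operator norm at most $B$. There is a nonnegative quadratic form $\cQ$ on $\R^n$ with $\tr\cQ\leq B$ and
\[
|\lambda^\tp z|^2+|\lambda^\tp A^\tp z|^2+|\cQ(z,A^\tp z)|\leq B\,\cQ(z).
\]
\item[(H2)] There are vectors $\sigma,\eta,c_0,\dots,c_{r-1}$ of norm at most $B$ such that $\xi=\sigma^\tp\Sigma^\tp w$ satisfies
\[
\sD^r\xi=(b/a)\,v+\eta^\tp w .
\]
We then define the remainder $\zeta=w-\sum_{j<r}c_j\sD^j\xi$.
\end{description}
In this subsection and the next, constants depend only on $B$, $r$, $V$ and $d$.

Let $y=(p,z)$, and let $z^\perp$ be the projection of $z$ orthogonal to $\lambda$. Summing $\cQ$ over the $d$ spatial components, define
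\[
\cN(y)=|p|^2+\frac{|\lambda^\tp z|^2}{|\lambda|^2}+\cQ(z^\perp),\qquad U=(1+|\nabla V|^2)^{r/(r+1)},\qquad\Lambda=(U+\cN)^{1/(2r)}\geq1 .
\]
The quadratic form $\cN$ has bounded trace. By~\eqref{eq:growth},
\begin{equation}\label{eq:sizes}
|p|+|\nabla\cN|\leq C\Lambda^r,\qquad|\nabla V|+|\nabla U|\leq C\Lambda^{r+1},\qquad|\nabla^2V|\leq C\Lambda^2 .
\end{equation}

\begin{lemma}\label{lem:slow}
The function $\Lambda$ is $(\Lambda+a)$-slow.
\end{lemma}

\begin{proof}
The terms of $\cL^*$ containing $b$ annihilate $\cN$, so
\[
\cL^*\Lambda^{2r}=-p\cdot\nabla U+2p\cdot\nabla V-a\,A^\tp z\cdot\nabla_z\cN+\tfrac a2\,\Sigma\Sigma^\tp:\nabla_z^2\cN .
\]
The first two terms are $O(\Lambda^{2r+1})$ by~\eqref{eq:sizes}, and the last is $O(a)$. For the third, write $z=z^\perp+\lambda\,\lambda^\tp z/|\lambda|^2$. By (H1), $|\lambda^\tp A^\tp z|^2\leq C\cN$. Moreover
\[
(A^\tp z)^\perp=A^\tp z^\perp+|\lambda|^{-2}\big(A^\tp\lambda\;\lambda^\tp z-\lambda\;\lambda^\tp A^\tp z\big),
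\]
so $|\cQ(z^\perp,(A^\tp z)^\perp)|\leq C\cN$. The third term is thus $O(a\cN)$. Finally, $\Gamma(\Lambda^{2r})\leq Ca\Lambda^{2r}$.
\end{proof}

Let $\Pi f(q)$ be the Gaussian average of $f$ over $y$. Let $\bar f(q)$ be its Gaussian average over the set $\mathcal C_0=\{\cN\leq2\tr\cN\}$, which has probability at least $1/2$. Since $\Pi$ is an orthogonal projection, $\|f-\Pi f\|\leq\|f-\bar f\|$.

\begin{lemma}\label{lem:poincare}
For every $R\geq1$ and every smooth bounded function $f$,
\[
\|f-\bar f\|^2\leq C\int\Big(1+\frac\Lambda R\Big)^{-2r}\Big(|\nabla_yf|^2+\frac{|\nabla_qf|^2}{(\Lambda+R)^2}\Big)\,\dd\mu .
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite, and let $g=f-\bar f$. We have $|\nabla\bar f|^2\leq2\,\Pi(\mathbf 1_{\mathcal C_0}|\nabla_qf|^2)$. Also $\Lambda(q,y')\leq C\Lambda(q,y)$ for $y'\in\mathcal C_0$ and all $y$. Hence the right-hand side for $g$ is bounded by a constant times that for $f$.

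Let $\chi$ be a smooth nondecreasing function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $R_1=R_0R$, with $R_0$ a large constant, and consider the vector field in the variables $(q,y)$
\[
X=\chi(\Lambda/R_1)\,\Big(\frac{\nabla V}{\Lambda^{2r+2}},\ \frac{\nabla\cN}{2\Lambda^{2r}}\Big).
\]
By~\eqref{eq:sizes}, its divergence is $O(\Lambda^{-2r})$. Writing $\nabla^*$ for the adjoint of $\nabla$ in $L^2(\mu)$, we get
\[
\nabla^*X=\chi(\Lambda/R_1)\Big(\frac{|\nabla V|^2}{\Lambda^{2r+2}}+\frac{\cN}{\Lambda^{2r}}\Big)+O(\Lambda^{-2r}).
\]
The bracket is at least $1/8$ for large $\Lambda$, because $U$ or $\cN$ is at least $\Lambda^{2r}/2$. For $R_0$ large, therefore, $\nabla^*X\geq1/16$ on $\{\Lambda\geq2R_1\}$, and $\nabla^*X\geq-C$ everywhere. The identity $\int g^2\,\nabla^*X\,\dd\mu=2\int g\,X\cdot\nabla g\,\dd\mu$ now gives
\[
\|g\|^2\leq C\int_{\{\Lambda\geq R_1\}}\Big(\frac{|\nabla_yg|^2}{\Lambda^{2r}}+\frac{|\nabla_qg|^2}{\Lambda^{2r+2}}\Big)\,\dd\mu+C\int_{\{\Lambda\leq2R_1\}}g^2\,\dd\mu .
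\]
The first term has the required bound.

For the second, fix $q$ with $U(q)\leq(2R_1)^{2r}$. The corresponding slice of $\{\Lambda\leq2R_1\}$ lies in the convex set $\mathcal C=\{\cN\leq(2R_1)^{2r}\}$. This set contains $\mathcal C_0$, and $\Lambda\leq4R_1$ on it. A standard Gaussian conditioned on a convex set satisfies the Poincar\'e inequality with constant $1$~\cite{BL}. Since $\mathcal C_0$ has probability at least $1/2$, we obtain $\Pi(\mathbf 1_{\mathcal C}\,g^2)\leq6\,\Pi(\mathbf 1_{\mathcal C}|\nabla_yf|^2)$. Integrating in $q$ completes the proof.
\end{proof}

We also need a standard elliptic estimate. Let $\cA=-\Delta+\nabla V\cdot\nabla$ on $L^2(\mu_q)$, for which $C_c^\infty$ is a core. Then
\begin{equation}\label{eq:elliptic}
\|\nabla^2\psi\|+\|(1+|\nabla V|)\nabla\psi\|\leq C\|\cA\psi\| .
\end{equation}
Indeed, \eqref{eq:growth} and the identity $\int|\nabla V|^2g^2\,\dd\mu_q=\int(g^2\Delta V+2g\,\nabla V\cdot\nabla g)\,\dd\mu_q$ give $\||\nabla V|g\|\leq C(\|g\|+\|\nabla g\|)$; see~\cite[Lemma~A.24]{Villani}. Apply this to the components of $\nabla\psi$, and combine it with $m\|\nabla\psi\|^2\leq\|\cA\psi\|^2$ and Bochner's identity $\|\nabla^2\psi\|^2=\|\cA\psi\|^2-\ip{\nabla\psi}{\nabla^2V\,\nabla\psi}$.

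\subsection{The main estimate}

\begin{proposition}\label{prop:key}
Under (H1) and (H2), for all $t>0$,
\[
\int_t^\infty\|f_s\|^2\,\dd s\leq C\,T\,I(t),\qquad I(t)=\|f_t\|^2+a\iint_t|\zeta|^2 .
\]
\end{proposition}

\begin{proof}
Assume $I(t)<\infty$. By~\eqref{eq:energy}, $a\iint_t(|\xi|^2+|\zeta|^2)\leq CI(t)$. Put
\[
\Omega_0=1+a+b,\qquad T_0=\gamma^{-1}(\Omega_0/a)^{2r}=\gamma^{-1}(1+\nu^2+\sqrt\gamma\,\nu)^{2r}.
\]
Then $T$ is comparable to $\gamma+T_0$, and
\begin{equation}\label{eq:times}
1+1/a+\gamma\,(1+1/a)^{2r-2}\leq CT .
\end{equation}
Here we used $1/a=\gamma^{-1}(b/a)^2\leq T_0$ and, for $r\geq2$, $\gamma a^{2-2r}=\gamma^{-1}(b/a)^4a^{4-2r}\leq T_0$. Since $\|f_s\|$ is nonincreasing, it suffices to bound the integral over $(t+2,\infty)$.

\paragraph{Step 1: relaxation in $(p,z)$.}
Take $\Omega=\Lambda+a+b$, which is $\Omega$-slow by Lemma~\ref{lem:slow}, and
\[
g_j=\cD^j\xi\quad(j<r),\qquad g_r=a^{r-1}b\,v,\qquad g_{r+1}=a^{r-1}b\,u .
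\]
The definition of $\zeta$ gives
\begin{equation}\label{eq:w}
(a/\Omega)^{r-1}|w|\leq C\Big(|\zeta|+\sum_{j<r}\Omega^{-j}|g_j|\Big).
\end{equation}
We have $\cD g_j=g_{j+1}$ for $j<r-1$. By (H2) and~\eqref{eq:grad},
\[
\cD g_{r-1}-g_r=a^r\eta^\tp w,\qquad\cD g_r-g_{r+1}=-a^{r-1}b^2\lambda^\tp w,\qquad\cD g_{r+1}=-\nabla^2V\,g_r .
\]
Since $a,b\leq\Omega$ and $|\nabla^2V|\leq C\Omega^2$, hypothesis~\eqref{eq:chainhyp} holds with $\ell=C|\zeta|$. Apply Lemma~\ref{lem:chain} with $\rho=a$ and $\tau=1$, and use~\eqref{eq:w} again. This gives
\begin{equation}\label{eq:step1}
\iint_{t+1}\Big[a\Big(\frac a\Omega\Big)^{2r-2}|w|^2+\gamma\Big(\frac a\Omega\Big)^{2r}\Big(|v|^2+|w|^2+\frac{|u|^2}{\Omega^2}\Big)\Big]\leq CI(t).
\end{equation}
The second occurrence of $|w|^2$ is dominated by the first, since $\gamma a^2/\Omega^2\leq a$. Now $\gamma(a/\Omega)^{2r}\geq T_0^{-1}(1+\Lambda/\Omega_0)^{-2r}$ and $\Omega\leq\Lambda+\Omega_0\leq2\Omega_0\Lambda$. Lemma~\ref{lem:poincare} with $R=\Omega_0$ therefore yields
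\begin{equation}\label{eq:micro}
\iint_{t+1}\big(|f-\bar f|^2+\Lambda^{-2r}|v|^2\big)\leq CT_0I(t),\qquad
b^2\iint_{t+1}\Lambda^{2-2r}|w|^2\leq C\gamma\Big(\frac{\Omega_0}a\Big)^{2r-2}I(t).
\end{equation}
It remains to control the dependence on $q$.

\paragraph{Step 2: the case $b\leq1+a$.}
Let $\varrho=\Pi f$, $\jmath=\Pi(pf)$ and $\psi=\cA^{-1}\varrho$. For a test function $\phi(q)$, we have $\cL^*\phi=-p\cdot\nabla\phi$ and
\[
\cL^*(p\cdot\nabla\phi)=\cA\phi-(p^\tp\nabla^2\phi\,p-\Delta\phi)-b\,\lambda^\tp z\cdot\nabla\phi .
\]
The resulting equations for $\ip{\partial_t\varrho}{\phi}$ and $\ip{\partial_t\jmath}{\nabla\phi}$ extend to the domain of $\cA$ by~\eqref{eq:elliptic}. The first gives $\|\nabla\partial_t\psi\|^2=-\ip{\jmath}{\nabla\partial_t\psi}$, so $\|\nabla\partial_t\psi\|\leq\|\jmath\|\leq\|f-\Pi f\|$. In the second, integrate by parts in $z$ and use $\|p^\tp\nabla^2\psi\,p-\Delta\psi\|^2=2\|\nabla^2\psi\|^2$. We obtain
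\begin{equation}\label{eq:dms}
\|\varrho\|^2\leq\frac{\dd}{\dd s}\ip{\jmath}{\nabla\psi}+\|f-\Pi f\|^2+\sqrt2\,\|\nabla^2\psi\|\,\|f-\Pi f\|+b\,|\ip{\lambda^\tp w}{\nabla\psi}| .
\end{equation}
Since $\Pi\Lambda^{2r-2}\leq C(1+|\nabla V|^2)$, estimate~\eqref{eq:elliptic} gives
\[
\|\nabla^2\psi\|\leq C\|\varrho\|,\qquad|\ip{\lambda^\tp w}{\nabla\psi}|\leq C\|\Lambda^{1-r}w\|\,\|\varrho\|,\qquad|\ip{\jmath}{\nabla\psi}|\leq C\|f\|^2 .
\]
Absorb $\|\varrho\|$ into the left-hand side of~\eqref{eq:dms} and integrate in time. By~\eqref{eq:micro},
\[
\iint_{t+1}\varrho^2\leq C\big(1+T_0+\gamma(\Omega_0/a)^{2r-2}\big)I(t).
\]
In the present case $\Omega_0\leq2(1+a)$, so~\eqref{eq:times} and~\eqref{eq:micro} conclude the proof.

\paragraph{Step 3: the case $b>1+a$.}
We now estimate $u$ at the frequency $\Omega=\Lambda+a$, which does not involve $b$. By~\eqref{eq:grad} and (H2),
\[
u=\cD v+b\lambda^\tp w=\frac{a^2}b\,\sD\big(\sD^r\xi-\eta^\tp w\big)+b\lambda^\tp w .
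\]
Substituting $w=\zeta+\sum_{j<r}c_j\sD^j\xi$ gives $u=\sum_{j\leq r+1}\cD^j\ell_j$, with
\[
|\ell_j|\leq Ca^{-j}\Big(\frac{a^2}b+b\,\mathbf 1_{j<r}\Big)(|\xi|+|\zeta|).
\]
Since $\Omega\leq(1+a)\Lambda$ and $(1+a)^2/b\leq b$, it follows that
\[
\Lambda^{-r-1}\Omega^j|\ell_j|\leq Cb\,(1+1/a)^{r-1}(|\xi|+|\zeta|).
\]
Also $|\cD u|\leq C\Omega\Lambda|v|$. Apply Corollary~\ref{cor:neg} with $\rho=\Lambda^{-2r-2}$, $\ell=C\Lambda|v|$ and $\tau=1$. Using~\eqref{eq:micro} and~\eqref{eq:times}, we get
\[
\iint_{t+2}\Lambda^{-2r-2}|u|^2\leq C\big(T_0+\gamma(1+1/a)^{2r-2}\big)I(t)\leq CTI(t).
\]
Finally, $\ip{\bar f}{\cA\phi}=\ip{\nabla\bar f}{\nabla\phi}$ for test functions $\phi$, and the functions $\cA\phi$ are dense in $L^2_0(\mu_q)$. By~\eqref{eq:elliptic} and the bound $\Lambda^{r+1}\leq C(1+|\nabla V|)$ on $\mathcal C_0$,
\[
\operatorname{Var}(\bar f)\leq C\,\Big\|\frac{\nabla\bar f}{1+|\nabla V|}\Big\|^2\leq C\|\Lambda^{-r-1}u\|^2 .
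\]
As $f$ has mean zero, $\|f\|\leq\|f-\bar f\|+\operatorname{Var}(\bar f)^{1/2}$. The result follows from~\eqref{eq:micro}.
\end{proof}

To apply the proposition, we choose the $c_j$ so that $\zeta$ solves a closed equation. Suppose that $(\sD+Z)w=\lambda\,\pi(\sD)\xi$ for a matrix $Z$ and a polynomial $\pi$ of degree $r$. Define the $c_j$ by
\begin{equation}\label{eq:cj}
(s+Z)\sum_{j<r}c_js^j=\big(\pi(s)-\pi(-Z)\big)\lambda .
\end{equation}
Then
\begin{equation}\label{eq:zeta}
(\sD+Z)\,\zeta=\pi(-Z)\lambda\,\xi .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:markov}: Markovian embeddings}

The embedding is fixed here, so (H1) holds with $\cQ(z)=|z|^2$. Choose $\sigma$ with $\lambda^\tp(-A)^{r-1}\Sigma\sigma=1$. Since $\lambda^\tp A^j\Sigma=0$ for $j\leq r-2$, the last equation of~\eqref{eq:grad} gives $\sD^j\xi=((-A)^j\Sigma\sigma)^\tp w$ for $j<r$. It then gives (H2) with $\eta=(-A)^r\Sigma\sigma$.

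Use~\eqref{eq:cj} with $Z=A^\tp+\lambda\eta^\tp$ and $\pi(s)=s^r$. By~\eqref{eq:zeta}, $|\cD\zeta|\leq Ca(|\zeta|+|\xi|)$. By~\eqref{eq:poly}, $\zeta$ is a fixed polynomial in $\sD$ applied to $\Sigma^\tp w$. Corollary~\ref{cor:neg} with $\Omega=\rho=a$ and $\tau=1/a$ therefore gives
\[
a\iint_{t+1/a}|\zeta|^2\leq Ca\iint_t|\Sigma^\tp w|^2\leq C\|f_t\|^2 .
\]
So $I(t+1/a)\leq C\|f_t\|^2$. Since $1/a\leq CT$, Proposition~\ref{prop:key} yields $\int_t^\infty\|f_s\|^2\,\dd s\leq CT\|f_t\|^2$. The decay follows from~\eqref{eq:haraux}, and the resolvent bound follows by integration in time.\qed

\subsection{Proof of Theorem~\ref{thm:main}: general kernels}

We use two standard constructions of embeddings. First, let $k$ be a nonzero decaying real exponential polynomial. On the span of $k$ and its derivatives in $L^2(0,\infty)$, set
\[
\lambda=k,\qquad A^\tp=-\partial_x,\qquad\Sigma^\tp\phi=\phi(0).
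\]
This is an embedding of $\int_0^\infty k(x)k(x+t)\,\dd x$, whose spectral density is $\frac12|\widehat k(\ri\omega)|^2$; the hat denotes the Laplace transform. By the Fej\'er--Riesz factorization, every nonzero, even, nonnegative, integrable rational function arises in this way. Second, sums of kernels correspond to direct sums, and products correspond to $\lambda_1\otimes\lambda_2$ and $A_1\otimes I+I\otimes A_2$.

Let $K_*$ be the kernel obtained from $k_*(x)=x^{r-1}\e^{-x}/(r-1)!$. It is $\e^{-t}$ times a polynomial with positive coefficients, and its spectral density is $\frac12(1+\omega^2)^{-r}$. Put $K_\eps(t)=K_*(\eps t)/K_*(0)$.

\paragraph{Step 1: decomposition of the kernel.}
We claim that, for some $\delta,\eps>0$,
\begin{equation}\label{eq:decomp}
K=\delta^2K_*+K_\eps K_1+K_\eps K_2,
\end{equation}
where $K_1$ has a rational spectral density $S_1\geq0$, and $K_2$ has a spectral density satisfying $0\leq S_2\leq C(1+\omega^2)^{-r-3}$.

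For small $\delta$, the kernel $\widetilde K=K-\delta^2K_*$ satisfies Assumption~\ref{ass:K} with order $r$. As $\eps\to0$, the difference $\widetilde K/K_\eps-\widetilde K$ tends to zero in $W^{2r,1}(0,\infty)$. Its odd derivatives of order less than $2r-1$ vanish at $0$. Integrating by parts $2r$ times, we see that its cosine transform is $o(1)(1+\omega^2)^{-r}$, uniformly in $\omega$. Thus, for small $\eps$, $\widetilde K/K_\eps$ also satisfies Assumption~\ref{ass:K} with order $r$.

Write its spectral density as $x^r\Phi(x)$, with $x=(1+\omega^2)^{-1}$. By~\eqref{eq:expansion}, $\Phi$ is positive and continuous on $[0,1]$, and $\Phi=\pi_0+x^3\Psi$ with $\pi_0$ a polynomial and $\Psi$ continuous. Choose a polynomial $\Psi_0$ with $\Psi-\min\Phi\leq\Psi_0\leq\Psi$ on $[0,1]$. Then $S_1=x^r(\pi_0+x^3\Psi_0)$ and $S_2=x^{r+3}(\Psi-\Psi_0)$ have the required properties.

\paragraph{Step 2: approximating embeddings.}
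Approximate $K_2(t)=\frac2\pi\int_0^\infty S_2(\omega)\cos(\omega t)\,\dd\omega$, locally uniformly, by finite Riemann sums $\sum_jm_j\cos(\omega_jt)$ with $m_j\geq0$ and $\sum_jm_j(1+\omega_j^2)^{r+2}\leq C$. Such a sum equals $\lambda_2^\tp\e^{-tJ_2}\lambda_2$, with $J_2$ antisymmetric and $|J_2^i\lambda_2|\leq C$ for $i\leq r+2$.

Insert it in~\eqref{eq:decomp} and use the two constructions above. We obtain an embedding of an approximation of $K$, whose first block embeds $\delta^2K_*$. Its matrix is $A=A_0+J$. Here $A_0$ is a direct sum of copies of at most three fixed matrices whose eigenvalues have positive real parts, and $J$ is antisymmetric and commutes with $A_0$. Uniformly along the approximation,
\begin{equation}\label{eq:uniform}
\|A_0\|\leq C,\qquad\|\e^{-tA}\|\leq C\e^{-\eps_0t},\qquad|J^i\lambda|\leq C\quad(i\leq r+2).
\end{equation}

This embedding is nondegenerate. On the first block, the hypotheses in~\eqref{eq:nondeg} read $x_1'=sx_1-v\delta k_*$ and $x_1(0)=0$. They force $x_1^{(j)}(0)=0$ for $j<r$, hence $x_1=0$ and $v=0$. If $x\neq0$, it is then an eigenvector of $A^\tp$ with $\Sigma^\tp x=0$. Its eigenvalue is purely imaginary, which is impossible.

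To verify (H1), let $n_0$ be the sum of the sizes of the three fixed matrices, and set
\[
\cQ(z)=\sum_{i\leq n_0}\sum_{j\leq2}\int_\R\e^{-|t|}\,\big|(A_0^iJ^j\lambda)^\tp\e^{tJ}z\big|^2\,\dd t .
\]
Its trace is bounded by~\eqref{eq:uniform}. The Cayley--Hamilton theorem gives $\cQ(A_0^\tp z)\leq C\cQ(z)$. Translation in $t$ gives $2|\cQ(z,Jz)|\leq\cQ(z)$. Sobolev's inequality in the variable $t$ bounds $|\lambda^\tp z|^2$, $|(A_0\lambda)^\tp z|^2$ and $|(J\lambda)^\tp z|^2$ by $C\cQ(z)$. So (H1) holds uniformly.

For (H2), view the first block $w_1$ of $w$ as a function of $x$, and set $\xi=w_1(0)/\delta$. Since $\sD w_1=(b/a)\delta k_*v+w_1'$, we have
\[
\sD^j\xi=w_1^{(j)}(0)/\delta\quad(j<r),\qquad\sD^r\xi=(b/a)\,v+w_1^{(r)}(0)/\delta .
\]
As $(1+\partial_x)^rw_1=0$, it follows that $(1+\sD)^r\xi=(b/a)v$. We may therefore use~\eqref{eq:cj} with $Z=A^\tp$ and $\pi(s)=(1+s)^r$. By~\eqref{eq:uniform}, the vectors $c_j$ and $c_*=(1-A^\tp)^r\lambda$ are bounded. So (H2) holds uniformly, and $(\sD+A^\tp)\zeta=c_*\xi$.

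\paragraph{Step 3: decay for observables of the particle.}
Let $f_0=\phi(q,p)$ have mean zero and differ from a test function by a constant. Then $w$ vanishes initially, and we claim that Duhamel's formula holds:
\begin{equation}\label{eq:duhamel}
\zeta_t=a\int_0^t\e^{-saA^\tp}c_*\;\e^{s\cL}\xi_{t-s}\,\dd s .
\end{equation}
Since we have no a priori bound on $\nabla f$, we derive it by a Cameron--Martin shift, one spatial component at a time.

Write $\zeta=G^\tp w$. The derivation of~\eqref{eq:zeta} was purely algebraic in $(v,w)$, so $\lambda^\tp G=0$ and $GA-AG=\Sigma\sigma c_*^\tp$. Fix $x\in\R^n$ and put $h_s=\sqrt a\,\sigma\,c_*^\tp\e^{-saA}x$. Adding $\theta\,G\e^{-saA}x$ to $z_s$ leaves the path $(q,p)$ unchanged. It produces the solution of~\eqref{eq:sde} started from $z_0+\theta Gx$ and driven by $\dd W_s-\theta h_s\,\dd s$. Differentiating the Cameron--Martin formula at $\theta=0$ gives
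\[
x^\tp\zeta_t=\E\Big[\phi(q_t,p_t)\int_0^th_s\cdot\dd W_s\Big].
\]
On the other hand, $\phi(q_t,p_t)=f_t(q_0,p_0,z_0)+\sqrt a\int_0^t\Sigma^\tp w_{t-s}(q_s,p_s,z_s)\cdot\dd W_s$. It\^o's isometry proves~\eqref{eq:duhamel}.

Set $\mathcal Y(t)=a\int_0^t\e^{-\eps_0a(t-s)}\|\xi_s\|^2\,\dd s$. By~\eqref{eq:uniform} and~\eqref{eq:duhamel}, $\|\zeta_t\|^2\leq C\mathcal Y(t)$. By~\eqref{eq:energy},
\[
\mathcal Y'+\eps_0a\mathcal Y=a\|\xi\|^2\leq-B^2\frac{\dd}{\dd t}\|f\|^2 .
\]
Thus $E=\|f\|^2+B^{-2}\mathcal Y$ is nonincreasing, and $a\int_t^\infty\mathcal Y\leq CE(t)$. In particular $I(t)\leq CE(t)$. Proposition~\ref{prop:key} and $1/a\leq CT$ give $\int_t^\infty E\leq CTE(t)$. Since $E(0)=\|\phi\|^2$ and $\cP_t\phi$ is the Gaussian average of $f_t$ over $z$, \eqref{eq:haraux} proves the theorem for the approximating kernels, with a uniform constant.

\paragraph{Step 4: passage to the limit.}
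For any positive definite kernel, a solution of~\eqref{eq:gle} satisfies $H(q_t,p_t)\leq H(q_0,p_0)+\int_0^tF_s\cdot p_s\,\dd s$. Solutions are therefore global, and bounded on $[0,t]$ in terms of the initial condition and $\int_0^t|F|$. By Gronwall's lemma, $(q_t,p_t)$ depends continuously on the kernel in $C([0,t])$ and on $F$ in $L^2(0,t)$.

The approximating Gaussian noises converge in law in $L^2(0,t)$, because their covariance operators converge together with their traces. Hence $\cP_t\phi$ converges pointwise and boundedly for every bounded continuous $\phi$. The invariance of $\mu_0$ and the decay estimate pass to the limit, and the estimate extends to $L^2_0(\mu_0)$ by density.\qed

\section{Loss of exponential decay in steeper potentials}\label{sec:steep}

We prove Theorem~\ref{thm:sharp}(ii). At high energy the particle oscillates at frequencies where the bath hardly absorbs energy. This is the mechanism found by Hairer and Mattingly~\cite{HM} for a chain of three oscillators, where the threshold is also quartic. We adapt their use of correctors. Fix an embedding, and absorb $a$ and $b$ into $A$, $\Sigma$ and $\lambda$. Set
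\[
\eps=\tfrac12-\tfrac1k,\qquad\delta=\min\big(\eps,\ r\eps-\tfrac12\big).
\]
The hypothesis on $k$ says exactly that $\delta>0$.

\paragraph{Step 1: the response of the bath.}
Let $\mathcal T=p\,\partial_q-|q|^{k-2}q\,\partial_p$. A function $g$ on $\R^2\setminus\{0\}$ has \emph{degree} $j$ if $g(s^{1/k}q,s^{1/2}p)=s^jg(q,p)$ for $s>0$. It has \emph{size} $j$ if it is a finite sum of continuous functions of degrees at most $j$.

The flow $\Phi_t$ of $\mathcal T$ is periodic. Its half-period $t_*$ has degree $-\eps$, and $\Phi_{t_*}(q,p)=-(q,p)$. If $g$ is continuous, odd and of degree $j$, then
\[
\mathcal T^{-1}g=-\frac12\int_0^{t_*}g\circ\Phi_t\,\dd t
\]
is odd, has degree $j-\eps$, and satisfies $\mathcal T\mathcal T^{-1}g=g$. It is $C^1$, because its derivatives along the flow and along the scaling are continuous, and these two directions are independent.

Define odd $\R^n$-valued $C^1$ functions by $\theta_0=0$ and
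\[
\theta_{i+1}=\mathcal T^{-1}\mathcal F(\theta_i),\qquad\mathcal F(\theta)=\lambda p-A\theta+(\lambda^\tp\theta)\,\partial_p\theta .
\]
The operator $\partial_p$ lowers degrees by $\frac12$. Induction on $i$ then shows the following:
\begin{itemize}
\item $\theta_i$ has size $\frac12-\eps$;
\item $\theta_{i+1}-\theta_i$ and $\mathcal F(\theta_{i+1})-\mathcal F(\theta_i)$ have size $\frac12-(i+1)\eps$;
\item $\Sigma^\tp A^j\theta_i$ has size $\frac12-(r-j)\eps$ for $0\leq j<r$, because $\Sigma^\tp A^j\lambda=0$ for $j\leq r-2$.
\end{itemize}
Take $\theta=\theta_r$. Then $\mathcal T\theta-\mathcal F(\theta)$, $\Sigma^\tp\theta$ and $\partial_p\theta$ all have size $-\delta$.

\paragraph{Step 2: an almost conserved energy.}
Put $\widetilde z=z+\theta$ and
\[
\widetilde H=H+\tfrac12|z|^2-\tfrac12|\widetilde z|^2=H-\theta\cdot\widetilde z+\tfrac12|\theta|^2 .
\]
For large $E$, consider the region $\mathcal U=\{|H-E|<E/2,\ |\widetilde z|<E^{1/2}\}$. There $|\widetilde H-H|\leq CE^{1-\eps}$, and It\^o's formula gives
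\[
\dd\widetilde z=(-A\widetilde z+\mathcal R)\,\dd t+\Sigma\,\dd W,\qquad
\dd\widetilde H=\big(\tfrac12|\Sigma^\tp\widetilde z|^2-\tfrac12|\Sigma^\tp z|^2-\widetilde z\cdot\mathcal R\big)\,\dd t-\theta\cdot\Sigma\,\dd W,
\]
where
\[
\mathcal R=\mathcal T\theta-\mathcal F(\theta)+\big(\lambda^\tp\widetilde z-V'+|q|^{k-2}q\big)\,\partial_p\theta=O\big(E^{-\delta}(1+|\widetilde z|)\big).
\]
Let $P>0$ solve $A^\tp P+PA=I$. In $\mathcal U$ we obtain
\[
\cL(\widetilde H-E)^2\leq CE^{1-\delta}(1+|\widetilde z|^2),\qquad\cL(\widetilde z^\tp P\widetilde z)^2\leq C-c|\widetilde z|^4 .
\]
The function $\Psi=E^{-2}(\widetilde H-E)^2+E^{-1-\delta}(\widetilde z^\tp P\widetilde z)^2$ therefore satisfies $\cL\Psi\leq CE^{-1-\delta}$ in $\mathcal U$. For large $E$, it is at least $1/16$ on $\partial\mathcal U$, and it is $o(1)$ on $\mathcal U_0=\{|H-E|\leq1,\ |\widetilde z|\leq1\}$. By optional stopping, the process started in $\mathcal U_0$ stays in $\mathcal U$ up to time $t_E=E^{1+\delta/2}$ with probability at least $1/2$.

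\paragraph{Step 3: conclusion.}
On $\mathcal U_0$ we have $|z|^2=O(E^{1-2\eps})$, so $\mu(\mathcal U_0)=\e^{-E+o(E)}$. Hence
\[
\ip{\mathbf 1_{|H-E|\leq1}}{\cP_{t_E}\mathbf 1_{H\geq E/2}}\geq\e^{-E+o(E)} .
\]
If $\|\cP_t\|\leq M\e^{-t/T'}$, the left-hand side is at most $\e^{-3E/2+o(E)}+M\e^{-t_E/T'}$. This is a contradiction for large $E$, since $t_E/E\to\infty$.\qed

\section{Conclusions}\label{sec:concl}

The high-frequency decay of the spectral density determines both the scaling of the relaxation time and the steepest confinement in which relaxation is exponential. The following points are not settled here.
\begin{itemize}
\item For $r=1$, we do not know whether the exponent $1$ in~\eqref{eq:growth} is optimal. Singular potentials are not covered.
\item For an embedding with $S>0$ that violates~\eqref{eq:nondeg}, Theorem~\ref{thm:main} controls all observables of $(q,p)$, but we do not prove a spectral gap on the whole of $L^2_0(\mu)$.
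\item Kernels with algebraic tails, and spectral densities that decay faster than every power, lie outside Assumption~\ref{ass:K}.
\end{itemize}

\appendix
\section{Lower bounds in the quadratic case}\label{app:quad}

We prove parts (i) and (iii) of Theorem~\ref{thm:sharp}. The coordinates decouple, so let $d=1$ and $V=kq^2/2$. Taking expectations in~\eqref{eq:gle} shows that $k\ip{q}{\cP_tq}$ and $\ip{p}{\cP_tp}$ have Laplace transforms
\[
\widehat C_q(s)=\frac{s+\gamma\widehat K(s/a)}{s^2+k+s\gamma\widehat K(s/a)},\qquad\widehat C_p(s)=\frac{s}{s^2+k+s\gamma\widehat K(s/a)} .
\]
Call $\omega>0$ \emph{resonant} if
\begin{equation}\label{eq:res}
\omega-k/\omega+\gamma\operatorname{Im}\widehat K(\ri\omega/a)=0 .
\end{equation}
The left-hand side goes from $-\infty$ to $+\infty$, so resonant frequencies exist. At such a frequency, $1/\widehat C_p(\ri\omega)=\gamma S(\omega/a)$. If $\|\cP_t\|\leq M\e^{-t/T'}$, both transforms are bounded by $MT'$ on the imaginary axis. Thus, for every resonant $\omega$,
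\begin{equation}\label{eq:lower}
MT'\geq\max\Big(\frac{\gamma S(0)}k,\ \frac1{\gamma S(\omega/a)}\Big).
\end{equation}
Take $k=1$. If $S(\omega_0)=0$, then for each $\gamma$ we can choose $a$ so that $a\omega_0$ is resonant. This proves (iii).

For (i), note that $\widehat K(\ri\omega)=K(0)/(\ri\omega)+O(\omega^{-2})$ with $K(0)>0$. So there is an $\omega_1$ such that $\operatorname{Im}\widehat K(\ri\omega)\leq-K(0)/(2\omega)$ for $\omega\geq\omega_1$. Put $\omega_2=(1+b^2K(0)/2)^{1/2}$. If $\omega_2\geq a\omega_1$, the left-hand side of~\eqref{eq:res} is nonpositive at $\omega_2$, so some $\omega\geq\omega_2$ is resonant. Otherwise $\omega_2/a\leq\omega_1$. In both cases a resonant frequency satisfies $1+\omega/a\geq c\,(1+\nu^2+\sqrt\gamma\,\nu)$. Then~\eqref{eq:lower} gives $MT'\geq c\,T_r$.

Given an embedding, $\cL$ acts on the linear functions of $(q,p,z)$ as a matrix $-N$ with $N+N^*\geq0$. The functions $\widehat C_q$ and $\widehat C_p$ are diagonal entries of $(s+N)^{-1}$, so we have just shown that $\sup_\omega\|(\ri\omega+N)^{-1}\|\geq c\,T_r$. We finish with a half-plane version of an estimate of Davies and Simon~\cite{DS}.

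Put $N$ in triangular Schur form. Let $D$ be the diagonal matrix of the real parts of its eigenvalues, which we may assume positive. From $N+N^*\geq0$ we get $|N_{ij}|\leq2(D_{ii}D_{jj})^{1/2}$ for $i\neq j$. The triangular matrix $D^{-1/2}(\ri\omega+N)D^{-1/2}$ thus has diagonal entries of modulus at least $1$ and other entries of modulus at most $2$. Its inverse is bounded in terms of $n$. Hence $\|(\ri\omega+N)^{-1}\|\leq C_n/\min_iD_{ii}$, and $\min_iD_{ii}\leq C/T_r$.\qed

\section{Dependence on all parameters for models GL1 and GL2}\label{app:models}

We prove Proposition~\ref{prop:models}. The Hessian is bounded, so we can use Lemma~\ref{lem:chain} with constant weights. Its constants are then independent of $d$.

\paragraph{Model GL1.}
Rescale $q$ and $t$ by $\sqrt m$, so that $m=1$. Here $\xi=w$ and $\zeta=0$. Step~1 of Proposition~\ref{prop:key} with $\Omega=\sqrt L+a+b$, together with the Gaussian Poincar\'e inequality, gives
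\[
\iint_{t+1}|f-\Pi f|^2\leq\iint_{t+1}(|v|^2+|w|^2)\leq C\,\frac{1+L\nu^4+\gamma\nu^2}\gamma\,\|f_t\|^2 .
\]
Inequality~\eqref{eq:dms} holds for all $a$ and $b$. In it we use $\|\nabla\psi\|\leq\|\varrho\|$, $\|\nabla^2\psi\|^2\leq(1+\kappa)\|\varrho\|^2$ and $b^2\iint_t|w|^2\leq\gamma\|f_t\|^2$. This gives
\[
\int_t^\infty\|f_s\|^2\,\dd s\leq C\Big(1+\gamma+(1+\kappa)\frac{1+L\nu^4+\gamma\nu^2}{\gamma}\Big)\|f_t\|^2 .
\]
Since $\nu^2\leq L\nu^4/\gamma+\gamma/L$ and $1+\kappa\leq2L$, the bracket is at most $CT_{\rm GL1}$. We conclude by~\eqref{eq:haraux}.

For sharpness, take $V=(mq_1^2+Lq_2^2)/2$. The first coordinate gives $MT'\geq\gamma/m$ in~\eqref{eq:lower}. For the second, $\operatorname{Im}\widehat K(\ri\omega)\leq0$, so resonant frequencies satisfy $\omega^2\geq L$. Hence $MT'\geq(1+L\nu^4)/\gamma$.

\paragraph{Model GL2.}
Put $a_1=\alpha a$ and $a_2=\alpha^2a$. Then
\[
\cD w_1=bv-a_1w_2,\qquad\cD w_2=a_1w_1-a_2w_2,\qquad2a_2\iint_t|w_2|^2\leq\|f_t\|^2 .
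\]
Apply Lemma~\ref{lem:chain} to $(w_2,\ a_1w_1,\ a_1bv,\ a_1bu)$, with $\Omega=1+b$ and $\ell=(a_2/\Omega+a_1^2/\Omega^2)|w_2|$. This gives
\[
\iint_{t+1}(|v|^2+|w_1|^2)\leq CT_*\|f_t\|^2,\qquad T_*=\frac{\Omega^4+a_2^2\Omega^2+a_1^4}{a_2a_1^2b^2}.
\]
Since $a_2a_1^2b^2=\alpha^4a^4\gamma$, the sum $\gamma+T_*$ is comparable to $T_{\rm GL2}$. Next, $u=\cD v+(b/a_1)(\cD+a_2)w_2$ and $|\cD u|\leq L|v|$. Corollary~\ref{cor:neg} with $\Omega=1$ gives
\[
\iint_{t+2}|u|^2\leq C\Big(T_*+\frac{b^2(1+a_2^2)}{a_1^2a_2}\Big)\|f_t\|^2=C\Big(T_*+\frac{\gamma\nu^4}{\alpha^4}+\gamma\Big)\|f_t\|^2 .
\]
Finally, $2/a_2\leq\gamma\nu^4/\alpha^4+1/\gamma$. The Poincar\'e inequality for $\mu$ and~\eqref{eq:haraux} prove the upper bound.

For sharpness, take $V=(q_1^2+4q_2^2)/2$, so that~\eqref{eq:lower} is available with $k=1$ and $k=4$. Write $x=\omega^2$ and $P(x)=(x-a_1^2)^2+a_2^2x$. Then $\gamma S(\omega/a)=a_2a_1^2b^2/P(x)$, and the resonances are the positive zeros of
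\[
g_k(x)=k-x+b^2\,\frac{x\,(x+a_2^2-a_1^2)}{P(x)}=k+b^2-x+\frac{b^2a_1^2(x-a_1^2)}{P(x)} .
\]
Note that $g_k(0)=k$ and $g_k(+\infty)=-\infty$. With $x_0=(1+b^2)/2$, it suffices to find a zero at which $P\geq c\,(x_0^2+a_2^2x_0+a_1^4)$.

Suppose first that $x_0\geq2a_1^2$ or $a_2^2x_0\geq2a_1^4$. The second formula for $g_k$ gives $g_1(x_0)\geq0$, so there is a zero $x\geq x_0$. It satisfies $P(x)\geq a_2^2x_0$. It also satisfies $P(x)\geq x_0^2/4\geq a_1^4$ if $x_0\geq2a_1^2$, and $P(x)\geq2a_1^4\geq x_0^2/2$ otherwise.

In the remaining case $x_0^2+a_2^2x_0\leq6a_1^4$, and we only need a zero with $P\geq a_1^4/4$.
\begin{itemize}
\item If $a_2^2\geq a_1^2/2$, this inequality holds for every $x\geq0$.
\item If $a_1^2\leq2$, then $g_4(4)\geq0$, which gives a zero $x\geq4\geq2a_1^2$.
\item Otherwise $g_1(1)\leq0$, which gives a zero $x\leq1\leq a_1^2/2$.\qed
\end{itemize}

\begin{thebibliography}{99}\small
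\bibitem{BGH} F. Baudoin, M. Gordina and D. P. Herzog. Gamma calculus beyond Villani and explicit convergence estimates for Langevin dynamics with singular potentials. \emph{Arch. Ration. Mech. Anal.} 241, 2021.
\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.
\bibitem{BLW} G. Brigati, F. L\"orler and L. Wang. Hypocoercivity meets lifts. arXiv:2412.10890.
\bibitem{CLW} Y. Cao, J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.} 247, 2023.
\bibitem{CGMZ} P. Cattiaux, A. Guillin, P. Monmarch\'e and C. Zhang. Entropic multipliers method for Langevin diffusion and weighted log Sobolev inequalities. arXiv:1708.01058.
\bibitem{DS} E. B. Davies and B. Simon. Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle. \emph{J. Approx. Theory} 141, 2006.
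\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. \emph{Trans. Amer. Math. Soc.} 367, 2015.
\bibitem{DN} M. H. Duong and H. D. Nguyen. Asymptotic analysis for the generalized Langevin equation with singular potentials. arXiv:2305.03637.
\bibitem{FLL} Z. Fan, B. Li and J. Lu. Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method. arXiv:2604.10068.
\bibitem{GHO} J.-P. Gauthier, H. Hammouri and S. Othman. A simple observer for nonlinear systems: applications to bioreactors. \emph{IEEE Trans. Automat. Control} 37, 1992.
\bibitem{GHMN} N. Glatt-Holtz, D. Herzog, S. McKinley and H. Nguyen. The generalized Langevin equation with a power-law memory in a nonlinear potential well. arXiv:1804.00202.
\bibitem{HM} M. Hairer and J. C. Mattingly. Slow energy dissipation in anharmonic oscillator chains. \emph{Comm. Pure Appl. Math.} 62, 2009.
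\bibitem{Herau} F. H\'erau. Short and long time behavior of the Fokker--Planck equation in a confining potential and applications. \emph{J. Funct. Anal.} 244, 2007.
\bibitem{HMN} D. P. Herzog, J. C. Mattingly and H. D. Nguyen. Gibbsian dynamics and the generalized Langevin equation. arXiv:2111.04187.
\bibitem{LL} Q. Lang and J. Lu. Error analysis of generalized Langevin equations with approximated memory kernels. arXiv:2512.10256.
\bibitem{LS} B. Leimkuhler and M. Sachs. Ergodic properties of quasi-Markovian generalized Langevin equations with configuration dependent noise and non-conservative force. arXiv:1804.04029.
\bibitem{Mon} P. Monmarch\'e. Almost sure contraction for diffusions on $\mathbb R^d$. Application to generalised Langevin diffusions. arXiv:2009.10828.
\bibitem{Mori} H. Mori. Transport, collective motion, and Brownian motion. \emph{Progr. Theoret. Phys.} 33, 1965.
\bibitem{OP} M. Ottobre and G. A. Pavliotis. Asymptotic analysis for the generalized Langevin equation. \emph{Nonlinearity} 24, 2011.
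\bibitem{PSV} G. A. Pavliotis, G. Stoltz and U. Vaes. Scaling limits for the generalized Langevin equation. \emph{J. Nonlinear Sci.} 31, 2021. arXiv:2007.16087.
\bibitem{PR} A. Porretta and D. F. Redaelli. Hypocoercivity estimates via maximum principle in short and long time scales. arXiv:2611.26851.
\bibitem{Third} Quantitative convergence and uniform error bounds for third-order Langevin samplers. Preprint, arXiv:2612.10950.
\bibitem{RT} L. Rey-Bellet and L. E. Thomas. Exponential convergence to non-equilibrium stationary states in classical statistical mechanics. \emph{Comm. Math. Phys.} 225, 2002.
\bibitem{Villani} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202, 2009.
\bibitem{Zwanzig} R. Zwanzig. Nonlinear generalized Langevin equations. \emph{J. Stat. Phys.} 9, 1973.
\end{thebibliography}
\end{document}
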